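\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\newtheorem{examp}[theor]{Example}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\title{Invariance of the higher-dimensional Contou-Carr\`ere symbol and twisted Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gorchinskiy and Osipov on the behavior of the higher-dimensional Contou-Carr\`ere symbol under continuous endomorphisms of the algebra of iterated Laurent series over an arbitrary ring. The point is that an infinitesimal change of parameters becomes a conjugation in a ring of twisted Laurent series. The proof starts from the definition of the symbol and uses no ind-schemes, residues, or explicit formulas over~$\Q$.
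\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we deduce the transformation rule for the higher-dimensional Contou-Carr\`ere symbol under changes of parameters directly from the definition of the symbol.

\medskip

Let $A$ be a commutative ring and put $\LL^n(A):=A((t_1))\ldots((t_n))$. The symbol in question is the map
$$
CC_n\,:\,\big(\LL^n(A)^*\big)^{\times(n+1)}\longrightarrow A^*
$$
obtained by multiplying $n+1$ units in algebraic $K$-theory, applying $n$ boundary maps, and taking the determinant. It goes back to Contou-Carr\`ere~\cite{CC} and Deligne~\cite{Del} for $n=1$, and to Osipov and Zhu~\cite{OZ} for $n=2$. The general case was developed by Gorchinskiy and Osipov~\cite{GOMS} and by Braunling, Groechenig, and Wolfson~\cite{BGW}.

A continuous endomorphism $\phi$ of the $A$-algebra $\LL^n(A)$ has a degree $d(\phi)$, the determinant of the valuations of $\phi(t_1),\ldots,\phi(t_n)$. Gorchinskiy and Osipov proved in~\cite[Theor.\,3.1]{GO} that
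\begin{equation}\label{eq:main}
CC_n\big(\phi(f_1),\ldots,\phi(f_{n+1})\big)=CC_n(f_1,\ldots,f_{n+1})^{d(\phi)}\,.
\end{equation}
In particular, continuous automorphisms preserve the symbol. They applied this to obtain an explicit formula for $CC_n$, see~\cite[\S\,4]{GO}, which we do not revisit. Recently Levashev~\cite{Lev} showed that the invariance essentially characterizes the powers of $CC_n$.

The proof in~\cite{GO}, the only one we know in this generality, rests on three substantial results. The first is the theory of thick ind-cones, applied to the ind-schemes of units and of endomorphisms, see~\cite[\S\S\,5, 6]{GOMS} and~\cite[Prop.\,5.1]{GOT}. It reduces the problem to $\Q$-algebras. The second is the comparison of the $K$-theoretic symbol with an explicit formula over~$\Q$, see~\cite[Theor.\,8.17]{GOMS}, which depends in turn on a computation of the tangent space to Milnor $K$-groups. The third is the transformation rule for the higher-dimensional residue, see~\cite[Cor.\,5.4]{GOT}.

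The obstacle to a direct argument is that $\phi$ need not preserve the subrings $\LL^{n-1}(A)$ and $\LL^{n-1}(A)[[t_n]]$ by which the boundary map is defined. For instance, one may have $\phi(t_1)=t_1+\varepsilon t_2^{-1}$ with $\varepsilon^2=0$.

\medskip

We prove formula~\eqref{eq:main} without any of these three results, and for all elements of $K_{n+1}\big(\LL^n(A)\big)$ rather than only for products of units, see Theorem~\ref{theor:main}. If all $\phi(t_i)$ are monomials, the above obstacle is absent. An infinitesimal deformation of a monomial endomorphism is conjugate to it in a ring of twisted Laurent series, by an element that we write down. The boundary maps extend to this ring, and $K$-theory does not see conjugation, see Proposition~\ref{prop:conj}. Finally, any $\phi$ is joined to a monomial endomorphism by a line. The symbol is a polynomial on this line, so it is constant as soon as it is infinitesimally constant.

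Besides formal properties of $K$-groups, we quote only the description of units that underlies the definition of $d(\phi)$, Neumann's lemma on well-ordered supports, and the localization theorem that underlies the definition of $CC_n$. The last is used in Grayson's version~\cite{Gr2}, where the inverted element need not be central.

\medskip

Let us indicate the origins of these ideas. Obtaining independence of coordinates from a ring of operators is Tate's approach to residues~\cite{Tate}. It was carried over to the Contou-Carr\`ere symbol, by means of central extensions and Tate objects, in~\cite{AP,BBE,OZ,BGW}. Our twisted ring is an elementary substitute for these constructions, and it also handles non-invertible endomorphisms. Rescaling coefficients and then testing on nilpotents is the idea behind thick ind-cones in~\cite{GOMS}; here a single polynomial suffices. The argument by functoriality for automorphisms that preserve the above subrings appears in a suppressed remark in the arXiv source of~\cite{GO}, which also notes that a direct proof in general was not clear.

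\section{Preliminaries and notation}\label{sec:prel}

All rings are associative and unital, and the ring $A$ is commutative. We put $\N:=\{0,1,2,\ldots\}$ and use the multi-index notation $g^l:=\prod_i g_i^{l_i}$ and $\binom{l}{k}:=\prod_i\binom{l_i}{k_i}\in\Z$, where $l\in\Z^n$ and $k\in\N^n$.

Order $\Z^n$ lexicographically, the last coordinate being the most significant. Then $\LL^n(A)$ consists of the series $f=\sum_l a_lt^l$ whose support $\supp(f)\subset\Z^n$ is well-ordered. Its standard topology has a base of neighborhoods of zero
$$
U_Z:=\{f\mid \supp(f)\cap(-Z)=\varnothing\}\,,\qquad \text{$Z\subset\Z^n$ well-ordered}\,,
$$
cf.~\cite[\S\,2]{GOT}. These descriptions agree with the usual inductive ones, because a subset of $\Z^n$ is well-ordered exactly when $l_n$ is bounded below on it and its slices $l_n={\rm const}$ are well-ordered.

A family of series is \emph{summable} if the union of their supports is well-ordered and each exponent lies in finitely many of the supports. Its sum is then taken coefficientwise. Neumann's lemma~\cite{Neu}, which concerns supports only, gives two facts. The pairwise products of two summable families are summable, with sum the product of the sums. If $\supp(h)>0$, then the family $(h^k)_{k\in\N}$ is summable.

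Call a series \emph{small} if it is the sum of a series with positive support and a nilpotent series. By the binomial formula, the powers of a small series are summable as well.

\medskip

The valuation of $f\in\LL^n(A)^*$ is the function $\nu(f)\colon\Spec(A)\to\Z^n$ whose value at $\mathfrak p$ is the least exponent of $f$ modulo $\mathfrak p$. It is locally constant, and if it is constant, then
\begin{equation}\label{eq:unit}
f=c\,t^{\nu(f)}(1+h)\qquad\text{with $c\in A^*$ and $h$ small}\,,
\end{equation}
see~\cite[Prop.\,4.3]{GOMS}. For an endomorphism $\phi$ of the $A$-algebra $\LL^n(A)$, denote by $\Upsilon(\phi)$ the matrix with columns $\nu(\phi(t_i))$. Its determinant $d(\phi)$ is a locally constant function $\Spec(A)\to\Z$.

The next lemma is contained in~\cite[Theor.\,4.7]{GOT}. We include a proof.

\begin{lemma}\label{lem:subst}
\hspace{0cm}
\begin{itemize}
\item[(i)]
Let $\Upsilon$ be an upper-triangular integer matrix with positive diagonal and with columns $\nu_1,\ldots,\nu_n$. Let $c_1,\ldots,c_n\in A^*$ and let $h_1,\ldots,h_n$ be small. Then the formula
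\begin{equation}\label{eq:subst}
\sum_l a_lt^l\longmapsto\sum_l a_lc^l\,t^{\Upsilon l}(1+h)^l
\end{equation}
defines an endomorphism of the $A$-algebra $\LL^n(A)$, which we call the \emph{substitution} $t_i\mapsto c_it^{\nu_i}(1+h_i)$.
\item[(ii)]
If $A\ne0$, then any continuous endomorphism $\phi$ of the $A$-algebra $\LL^n(A)$ with constant $\Upsilon(\phi)$ is a substitution with $\Upsilon=\Upsilon(\phi)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The map $l\mapsto\Upsilon l$ is strictly increasing, so the family $(a_lc^lt^{\Upsilon l})_l$ is summable. Hence so is $\big(\binom lk a_lc^lt^{\Upsilon l}h^k\big)_{l,k}$. Summing over $k\in\N^n$, we see that the family in~\eqref{eq:subst} is summable. The map is multiplicative on monomials, and therefore on all series.

(ii) If $S$ and $Z$ are well-ordered, then $S\cap(-Z)$ is finite. Thus each series is the limit of its finite partial sums, and for $l>0$ we have $t^{kl}\to0$ as $k\to\infty$. Put $\Upsilon:=\Upsilon(\phi)$ and suppose that $v:=\Upsilon l\leqslant0$ for some $l>0$. Then $Z:=\{-kv\mid k\in\N\}$ is well-ordered. No $\phi(t^{kl})$ lies in $U_Z$, since its support contains its valuation $kv$. This contradicts continuity.

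Hence $\Upsilon$ is strictly increasing. So its columns $\nu_i$ are positive and $k\nu_i<\nu_{i+1}$ for all $k\in\N$ and $i<n$. It follows that the position of the last non-zero entry of $\nu_i$ strictly increases with $i$, that is, $\Upsilon$ is upper-triangular with positive diagonal. Now write each $\phi(t_i)$ in the form~\eqref{eq:unit}. Then $\phi$ is given by~\eqref{eq:subst} on finite sums. Since each coefficient is a locally constant function on $\LL^n(A)$, passing to the limit gives~\eqref{eq:subst} on all series.
\end{proof}

Each coefficient in~\eqref{eq:subst} is a finite sum, so substitutions commute with homomorphisms of the coefficient ring.

\medskip

We now recall the boundary map from~\cite[\S\,2.1]{Kato}, \cite[\S\,7]{OZ}, and~\cite[\S\,7.3]{GOMS}, allowing a twist from the start. Let $\sigma$ be an automorphism of a ring $R$, which need not be commutative. Let $P:=R[[t;\sigma]]$ be the ring of power series $\sum_j t^jr_j$ with the rule $rt=t\sigma(r)$. The element $t$ is not a zero divisor and $tP=Pt$. So the powers of $t$ form a two-sided Ore set, and $P[t^{-1}]$ is the ring of twisted Laurent series $R((t;\sigma))$.

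Let $\HH(P)$ be the exact category of right $P$-modules $M$ with a resolution
\begin{equation}\label{eq:resol}
0\longrightarrow Q_1\longrightarrow Q_0\longrightarrow M\longrightarrow0
\end{equation}
by finitely generated projective modules such that $Q_1[t^{-1}]\to Q_0[t^{-1}]$ is an isomorphism. Each such $M$ is killed by a power of $t$. The localization theorem gives exact sequences
$$
K_{m+1}(P)\longrightarrow K_{m+1}\big(P[t^{-1}]\big)\stackrel{\delta}\longrightarrow K_m\big(\HH(P)\big)\longrightarrow K_m(P)\,,\qquad m\geqslant0\,,
$$
see~\cite{Gr1} for central $t$, and~\cite{Gr2} or~\cite[Theor.\,0.4]{NR} for any two-sided Ore set of non-zero-divisors.

These sequences are functorial in the usual way. Namely, let $P':=R'[[t;\sigma']]$ and consider a homomorphism $P[t^{-1}]\to P'[t^{-1}]$ that sends $P$ to $P'$. The map $Q_1\otimes_PP'\to Q_0\otimes_PP'$ is injective, being an isomorphism after inverting $t$. Thus $-\otimes_PP'$ is an exact functor $\HH(P)\to\HH(P')$ that agrees with the derived extension of scalars, and it commutes with $\delta$.

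\begin{lemma}\label{lem:proj}
Any $M\in\HH(P)$ is finitely generated and projective over $R$.
\end{lemma}
\begin{proof}
The inclusion $P\subset P[t^{-1}]$ splits over $R$, hence so does $Q_1\subset Q_1[t^{-1}]$. Since $Q_1\subset Q_0\subset Q_1[t^{-1}]$, the sequence~\eqref{eq:resol} splits over $R$. If $Mt^N=0$, it follows that $M$ is a direct summand of the finitely generated projective $R$-module $Q_0/Q_0t^N$.
\end{proof}

Composing $\delta$ with restriction of scalars to $R$, we get the boundary map
$$
\partial\,:\,K_{m+1}\big(R((t;\sigma))\big)\longrightarrow K_m(R)\,.
$$
For commutative $R$ and $\sigma={\rm id}$, this is the usual one (the choice of sign plays no role below). Iterating it, we obtain a homomorphism
$$
\gamma\,:\,K_{n+1}\big(\LL^n(A)\big)\stackrel{\partial^n}\longrightarrow K_1(A)\stackrel{\det}\longrightarrow A^*\,.
$$
By definition, $CC_n(f_1,\ldots,f_{n+1}):=\gamma\big(\{f_1,\ldots,f_{n+1}\}\big)$, where the braces denote the product of the classes $f_i\in K_1\big(\LL^n(A)\big)$.

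\section{Boundary maps and twisted Laurent series}

We keep the notation $P=R[[t;\sigma]]$ and $P'=R'[[t;\sigma']]$.

\begin{lemma}\label{lem:funct}
Let $\psi\colon P[t^{-1}]\to P'[t^{-1}]$ be a ring homomorphism such that $\psi(R)\subset R'$, $\psi(P)\subset P'$, and $\psi(t)=t^eb$, where $e\geqslant1$ and $b\in(R')^*$. If $e>1$, assume that $\sigma'={\rm id}$. Then
$$
\partial\circ\psi_*=e\cdot(\psi|_R)_*\circ\partial\,.
$$
\end{lemma}
\begin{proof}
For a right $P$-module $M$, consider the natural map
$$
(M\otimes_RR')^{\oplus e}\longrightarrow M\otimes_PP'
$$
given on the $j$-th summand by $y\otimes r\mapsto y\otimes rt^j$, where $0\leqslant j<e$. It is $R'$-linear, because either $j=0$ or $t$ is central in $P'$.

For $M=P/t^NP$, it sends the standard basis to the elements $\psi(t)^it^j$ with $i<N$ and $j<e$. These form an $R'$-basis of $P'/t^{eN}P'$, so the map is an isomorphism. Both sides are right exact in $M$ and commute with direct sums. Hence the map is an isomorphism for every module over the ring $P/t^NP$, and so for every $M\in\HH(P)$. It remains to use the functoriality of $\delta$ and the fact that a direct sum of exact functors induces the sum of the maps on $K$-groups.
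\end{proof}

In particular, $\gamma$ is functorial with respect to $A$.

\begin{defin}
Let $C$ be the ring of all functions $\Z^n\to A$, and put $(\sigma^lw)(x):=w(x+l)$ for $w\in C$ and $l,x\in\Z^n$. Let $\DD$ be the ring of series $\sum_l t^lw_l$ with $w_l\in C$ and with well-ordered support, multiplied by the rule
$$
w\,t^l=t^l\,\sigma^l(w)\,.
$$
In other words, $\DD=C((t_1;\sigma_1))\ldots((t_n;\sigma_n))$, where $\sigma_i$ shifts the $i$-th argument of every coefficient by one.
\end{defin}

Constant functions give embeddings $A\subset C$ and $\LL^n(A)\subset\DD$, both denoted by $\iota$, and $A$ is central in $\DD$. An element $W=\sum_l t^lw_l\in\DD$ is determined by the series $W_x:=\sum_l t^lw_l(x)\in\LL^n(A)$, where $x\in\Z^n$. For $f=\sum_l a_lt^l\in\LL^n(A)$, the multiplication rule reads
\begin{equation}\label{eq:rule}
(fW)_x=f\,W_x\,,\qquad (Wf)_x=\sum_l a_lt^l\,W_{x+l}\,.
\end{equation}

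\begin{prop}\label{prop:conj}
Let $\phi$ and $\psi$ be endomorphisms of the ring $\LL^n(A)$. Suppose that there is $W\in\DD^*$ such that $\phi(f)\,W=W\,\psi(f)$ for all $f\in\LL^n(A)$. Then $\partial^n\phi_*=\partial^n\psi_*$ on $K_{m+n}\big(\LL^n(A)\big)$ for all $m\geqslant0$.
\end{prop}
\begin{proof}
The homomorphisms $\iota\phi$ and $\iota\psi$ are conjugate. So they define isomorphic functors of extension of scalars, whence $\iota_*\phi_*=\iota_*\psi_*$. The twisted boundary maps give $\partial^n\colon K_{m+n}(\DD)\to K_m(C)$, and $\iota_*\partial^n=\partial^n\iota_*$ by Lemma~\ref{lem:funct} applied $n$ times with $e=1$. Therefore $\iota_*\partial^n\phi_*=\iota_*\partial^n\psi_*$. Finally, $\iota_*\colon K_m(A)\to K_m(C)$ is injective, because evaluation at $0\in\Z^n$ is a ring retraction $C\to A$.
\end{proof}

\section{Invariance of the symbol}

\begin{theor}\label{theor:main}
For any commutative ring $A$, any continuous endomorphism $\phi$ of the $A$-algebra $\LL^n(A)$, and any $\xi\in K_{n+1}\big(\LL^n(A)\big)$, we have
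\begin{equation}\label{eq:gamma}
\gamma(\phi_*\xi)=\gamma(\xi)^{d(\phi)}\,.
\end{equation}
In particular, formula~\eqref{eq:main} holds for all $f_1,\ldots,f_{n+1}\in\LL^n(A)^*$.
\end{theor}
\begin{proof}
Formula~\eqref{eq:main} is the case $\xi=\{f_1,\ldots,f_{n+1}\}$, since $\phi_*$ respects products.

Decompose $A$ into a finite product of non-zero rings over each of which $\Upsilon(\phi)$ is constant. Both $\phi$ and $\gamma$ respect this decomposition. So by Lemma~\ref{lem:subst}, it suffices to prove~\eqref{eq:gamma}, over every commutative ring, for a substitution
$$
\phi\,:\,t_i\longmapsto c_it^{\nu_i}(1+h_i)
$$
with the exponent $d:=\det(\Upsilon)$. Let $\phi_0$ be the substitution $t_i\mapsto c_it^{\nu_i}$. We consider three cases of increasing generality:
\begin{itemize}
\item[(i)] all $h_i$ are zero;
\item[(ii)] all $h_i$ are divisible by a nilpotent element $s\in A$;
\item[(iii)] the $h_i$ are arbitrary small series.
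\end{itemize}

In case~(i), we have $\phi=\phi_0$. Since $\Upsilon$ is upper-triangular with positive diagonal, $\phi_0$ preserves $B:=\LL^{n-1}(A)$ and $B[[t_n]]$. Also, $\phi_0(t_n)=t_n^eb$, where $b\in B^*$ and $e$ is the last diagonal entry of $\Upsilon$. The restriction $\phi_0|_B$ is a substitution of the same kind, whose matrix is $\Upsilon$ without the last row and column. By Lemma~\ref{lem:funct} and induction on $n$, we get $\partial^n(\phi_0)_*=d\cdot\partial^n$, which implies~\eqref{eq:gamma}.

\medskip

In case~(ii), define $\lambda\colon\Z^n\to\Z^n$ by $\lambda(x):=\lfloor\Upsilon^{-1}x\rfloor$, the integer part being taken in each coordinate. Then $\lambda(x+\Upsilon l)=\lambda(x)+l$. Regard $x\mapsto\binom{\lambda(x)}{k}$ as an element $\binom{\lambda}{k}\in C$ and put
\begin{equation}\label{eq:W}
W:=\sum_{k\in\N^n}h^k\binom{\lambda}{k}\in\DD\,,\qquad\text{so that}\qquad W_x=(1+h)^{\lambda(x)}\,.
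\end{equation}
The sum is finite and $W\in1+s\DD$. As $s$ is central and nilpotent, $W$ is invertible. For $f=\sum_l a_lt^l$, formulas~\eqref{eq:rule} and~\eqref{eq:subst} give
$$
\big(W\phi_0(f)\big)_x=\sum_l a_lc^l\,t^{\Upsilon l}(1+h)^{\lambda(x)+l}=\phi(f)\,W_x=\big(\phi(f)W\big)_x\,.
$$
By Proposition~\ref{prop:conj}, we have $\partial^n\phi_*=\partial^n(\phi_0)_*$, and we conclude by case~(i).

\medskip

In case~(iii), let $s$ be a variable. The series $sh_i\in\LL^n(A[s])$ are small, so we have a substitution $\Phi\colon t_i\mapsto c_it^{\nu_i}(1+sh_i)$ over $A[s]$. Let $\widetilde\xi$ be the image of $\xi$ in $K_{n+1}\big(\LL^n(A[s])\big)$ and consider the polynomial
$$
p(s):=\gamma(\Phi_*\widetilde\xi\,)\in A[s]^*\,.
$$
Both $\gamma$ and substitutions commute with homomorphisms of the coefficient ring. Hence case~(ii) for the ring $A[s]/(s^N)$ shows that $p(s)\equiv\gamma(\xi)^d\pmod{s^N}$ for every $N$. Thus $p$ is the constant $\gamma(\xi)^d$. Setting $s=1$, we obtain $\gamma(\phi_*\xi)=p(1)=\gamma(\xi)^d$.
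\end{proof}

\begin{corol}
Continuous automorphisms of the $A$-algebra $\LL^n(A)$ preserve $\gamma$, and hence $CC_n$.
\end{corol}
\begin{proof}
As above, we may assume that the automorphism $\phi$ is a substitution and $A\ne0$. Modulo a prime ideal of $A$, small series have positive support. So~\eqref{eq:subst} gives $\nu(\phi(f))=\Upsilon\nu(f)$ for every unit $f$. Taking $f=\phi^{-1}(t_i)$, we see that $\Upsilon\,\Z^n=\Z^n$. Therefore the positive integer $d(\phi)$ equals one.
\end{proof}

\begin{examp}
Let $n=2$, $\phi(t_1)=t_1+\varepsilon t_2^{-1}$, and $\phi(t_2)=t_2$, where $\varepsilon^2=0$. Then $\phi_0={\rm id}$ and $W=1+\varepsilon t_1^{-1}t_2^{-1}\theta$, where $\theta\in C$ is the function $x\mapsto x_1$. In the ring $\DD$, one has $\theta f-f\theta=t_1\frac{\partial f}{\partial t_1}$. Thus the conjugation in case~(ii) is Taylor's formula
$$
WfW^{-1}=f+\varepsilon t_2^{-1}\frac{\partial f}{\partial t_1}=\phi(f)\,.
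$$
\end{examp}

\begin{rmk}
The determinant $K_1(A)\to A^*$ is needed only in case~(iii). This case can be bypassed when the nilradical $I\subset A$ is nilpotent, for example, when $A$ is Noetherian. Indeed, for any small $h_i$, the family in~\eqref{eq:W} is summable, and the same computation gives $W\phi_0(f)=\phi(f)W$. The series whose coefficients take values in $I$ form a nilpotent two-sided ideal of $\DD$. Modulo this ideal, $W-1$ has positive support, so $W$ is inverted by the geometric series. Hence $W\in\DD^*$. Thus for such $A$, any substitution $\phi$, and all $m\geqslant0$, we have
$$
\partial^n\circ\phi_*=d(\phi)\cdot\partial^n\,:\,K_{m+n}\big(\LL^n(A)\big)\longrightarrow K_m(A)\,.
$$
\end{rmk}

\end{document}
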